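\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathsf X}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Switching interacting particle systems:\\[0.2cm]
the hydrodynamic limit without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider independent random walks, the exclusion process and the inclusion process on $\Z$, with particles that alternate between a fast and a slow jump rate. Floreani, Giardin\`a, den Hollander, Nandan and Redig showed that the diffusively scaled densities converge, uniformly on bounded time intervals, to the solution of the double diffusivity model. We give a short proof of their theorem under the same assumptions, including the case of immobile slow particles. Tightness, the identification of limit points and the uniqueness theory for measure-valued solutions are replaced by one deterministic inequality, which follows from integration by parts and Gronwall's lemma. The proof gives convergence in mean, and the rate $N^{-1/2}$ for product initial measures with Lipschitz profiles.
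\end{abstract}


\section{Introduction}
\label{s.intro}

In Section~\ref{ss.back} we describe the result and compare the available proofs. The dynamics is introduced in Section~\ref{ss.model} and its self-duality in Section~\ref{ss.dual}. The plan of the proof is in Section~\ref{ss.outline}.


\subsection{Background and motivation}
\label{ss.back}

In a \emph{switching} particle system each particle is either fast, with jump rate $1$, or slow, with jump rate $\epsilon\in[0,1]$, and changes its type at random times. Floreani, Giardin\`a, den Hollander, Nandan and Redig \cite{FGHNR} introduced three such systems. Their hydrodynamic scaling theorem \cite[Section 2.1]{FGHNR} says that in all three the macroscopic densities obey the \emph{double diffusivity model} of Aifantis \cite{A79},
\begin{equation}
\label{pde}
\begin{cases}
\partial_t\rho_0=\Delta\rho_0+\Upsilon(\rho_1-\rho_0),\\
\partial_t\rho_1=\epsilon\Delta\rho_1+\Upsilon(\rho_0-\rho_1),
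\end{cases}
\end{equation}
with $\Upsilon\in(0,\infty)$. This theorem is our subject. We do not revisit the system with reservoirs, which is also treated in \cite{FGHNR}.

The proof in \cite{FGHNR} uses the compactness method of \cite[Chapter 8]{S08}. A martingale estimate first shows that the empirical measures satisfy the weak form of \eqref{pde} up to a small \emph{residual}. One then proves tightness in a Skorokhod space of measure-valued paths, shows that every limit point is carried by weak solutions, and shows that these are unique. For the equicontinuity part of tightness, and for the last two steps, \cite{FGHNR} refers to the one-layer arguments in \cite{S08}. The same method is used in later work on multi-layer systems \cite{RW23} and in the recent account of symmetric exclusion in \cite{S26}. A second method, due to Nagy \cite{N02}, writes the empirical measure as a mild solution. It rests on the convergence of random walk semigroups and gives the limit at fixed times. Redig, Saada and Sau \cite{RSS20} extend it to paths by means of a new tightness criterion.

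We show that the martingale estimate is already enough. \emph{Path by path, the error is bounded by an average of residuals}, taken over the translates of a compactly supported test function (Lemma~\ref{l.stab}). Two observations lead to this bound. First, the error tested against a translate and integrated over time is a smooth function of the shift, and solves \eqref{pde} with the residual as a source term. Second, the weight $\ee^{-|y|}$ is a fundamental solution of $\frac12(1-\Delta)$. This one fact gives both a weighted $L^1$-estimate and a way to recover the value at shift zero. The theorem then follows by dominated convergence. The argument needs no topology on measures or paths, no subsequences and no invariance principle. It does not use the smoothing effect of diffusion, so $\epsilon=0$ is not a special case.

The tools are classical. Deducing convergence from consistency and stability goes back to numerical analysis \cite{LR56}. It was applied to hydrodynamic limits in \cite{MM22,MMM24}, where stability concerns laws on the configuration space. Convolution followed by an energy estimate is a familiar way to prove uniqueness for measure-valued equations (see e.g.\ \cite{KX99}), and our convexity step is the usual proof of Kato's inequality \cite{K72}. The idea that solutions of a linear equation converge when their initial data and driving martingales do appears in \cite{KP89}. Our martingale estimate (Lemma~\ref{l.cons}) is essentially the first step of the proof in \cite{FGHNR}, and we prove it in full. The simplification lies in what comes after that step.


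\subsection{Three models}
\label{ss.model}

Put $I=\{0,1\}$, $\epsilon_0=1$ and $\epsilon_1=\epsilon$. A particle at $(x,i)\in\Z\times I$ has position $x$, and is fast if $i=0$ and slow if $i=1$. For $\gamma>0$ define symmetric conductances by
$$
c\big((x,i),(x\pm1,i)\big)=\epsilon_i,\qquad c\big((x,i),(x,1-i)\big)=\gamma,
$$
and $c=0$ for all other pairs. Fix $\sigma\in\{-1,0,1\}$. A configuration $\eta=(\eta_a)_{a\in\Z\times I}$ has entries in $\{0,1\}$ if $\sigma=-1$, and in $\N_0$ otherwise. Write $\nabla_{ab}F(\eta)=F(\eta-\delta_a+\delta_b)-F(\eta)$.

\begin{definition}{\bf [Switching dynamics]}
The switching system is the c\`adl\`ag Markov process $\{\eta(t)\colon t\ge0\}$ whose generator acts on cylinder functions as
\begin{equation}
\label{gen}
LF(\eta)=\sum_{a,b\in\Z\times I}c(a,b)\,\eta_a(1+\sigma\eta_b)\,\nabla_{ab}F(\eta).
\end{equation}
The values $\sigma=-1,0,1$ give exclusion, independent walks and inclusion, respectively.\hfill$\spadesuit$
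\end{definition}

As in \cite{FGHNR}, the construction of the process is taken as given (for initial configurations of polynomial growth see \cite[Chapter 2]{DMP91} and \cite[Section 2]{GRV10}). We use Dynkin's formula in the following form. If $F$ is a finite linear combination of occupation numbers, then $F(\eta(t))-F(\eta(0))-\int_0^t\dd s\,LF(\eta(s))$ is a locally square-integrable martingale with predictable quadratic variation
\begin{equation}
\label{qv}
\int_0^t\dd s\,\sum_{a,b}c(a,b)\,\eta_a(s)\big(1+\sigma\eta_b(s)\big)\,(\nabla_{ab}F)^2.
\end{equation}
The terms with $\sigma$ cancel in the drift, so that in all three models
\begin{equation}
\label{drift}
L\eta_a=\sum_b c(a,b)\,(\eta_b-\eta_a).
\end{equation}


\subsection{Duality}
\label{ss.dual}

The only other property of the dynamics that we need is its classical self-duality (see \cite{GKRV09}, \cite[Section 4]{GRV10} and, for several layers, \cite{RW22}). For a finite configuration $\xi$ let
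$$
D(\xi,\eta)=\prod_a\frac{\eta_a(\eta_a-1)\cdots(\eta_a-\xi_a+1)}{w(\xi_a)},
$$
where $w(k)=k!$ if $\sigma=1$ and $w(k)=1$ otherwise. Then
\begin{equation}
\label{dual}
\E_\eta\big[D(\xi,\eta(t))\big]=\E_\xi\big[D(\xi(t),\eta)\big],\qquad t\ge0,
\end{equation}
where $\xi(t)$ also evolves according to \eqref{gen}.

\begin{remark}{\bf [Two dual particles suffice]}
We use \eqref{dual} only to bound the mean jump rates. For $\sigma\le0$ this requires one dual particle, and the underlying generator identity is \eqref{drift}. For $\sigma=1$ it requires two. The additional identities say that the part of $L$ belonging to an edge $\{a,b\}$ of unit conductance maps
$$
\eta_a\eta_b\mapsto 2\tbinom{\eta_a}{2}+2\tbinom{\eta_b}{2}-4\eta_a\eta_b,
\qquad
\tbinom{\eta_a}{2}\mapsto 2\eta_a\eta_b-2\tbinom{\eta_a}{2}.
$$
The coefficients are those of the generator of two inclusion particles on that edge.\hfill$\spadesuit$
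\end{remark}


\subsection{Outline}
\label{ss.outline}

Section~\ref{s.hydro} states the hydrodynamic limit and derives it from two lemmas: a deterministic one (\emph{stability}) and a probabilistic one (\emph{consistency}). It ends with the well-posedness of \eqref{pde}, in which uniqueness is a special case of stability.


\section{The hydrodynamic limit}
\label{s.hydro}

In Section~\ref{ss.micmac} we prove that the empirical measures converge to any given strong solution of \eqref{pde} with the right initial data. In Section~\ref{ss.repr} we check that there is exactly one such solution.


\subsection{From microscopic to macroscopic}
\label{ss.micmac}

For $N\in\N$ take $\gamma=\Upsilon/N^2$ and define
$$
\X^N_i(t)=\frac1N\sum_{x\in\Z}\eta_{(x,i)}(tN^2)\,\delta_{x/N},\qquad i\in I.
$$
A \emph{test function} is an element $g$ of $C_c^\infty(\R)$, and $g_y=g(\cdot-y)$ is its translate by $y\in\R$. We write $\langle\nu,g\rangle$ for the integral of $g$ against $\nu$, and identify a function with the measure that has it as a density.

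\begin{assumption}{\bf [Compatible initial conditions]}
\label{a.init}
The profiles $\bar\rho_0,\bar\rho_1\colon\R\to[0,\infty)$ are bounded and continuous, with values in $[0,1]$ if $\sigma=-1$. The initial laws $(\mu_N)_{N\in\N}$ have the following properties.
\begin{itemize}
\item[(i)] $\langle\X_i^N(0),g\rangle\to\langle\bar\rho_i,g\rangle$ in probability, for all $i\in I$ and all test functions $g$.
\item[(ii)] $C:=\sup_N\sup_{a\in\Z\times I}\E_{\mu_N}[\eta_a^2]$ is finite.\hfill$\spadesuit$
\end{itemize}
\end{assumption}

A \emph{strong solution} is a pair of bounded continuous functions $\rho_0,\rho_1$ on $\R\times[0,\infty)$ with $\rho_i(\cdot,0)=\bar\rho_i$ such that, for $t>0$, the derivatives $\partial_t\rho_i$ and $\partial_x^2(\epsilon_i\rho_i)$ exist, are continuous and satisfy \eqref{pde}. We abbreviate $\rho_i(t)=\rho_i(\cdot,t)$. Integration by parts gives, for every test function $g$,
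\begin{equation}
\label{weak}
\langle\rho_i(t),g\rangle=\langle\bar\rho_i,g\rangle+\int_0^t\dd s\,\Big[\epsilon_i\langle\rho_i(s),g''\rangle+\Upsilon\langle\rho_{1-i}(s)-\rho_i(s),g\rangle\Big].
\end{equation}

\begin{theorem}{\bf [Hydrodynamic scaling]}
\label{t.main}
Let $\sigma\in\{-1,0,1\}$, $\epsilon\in[0,1]$ and $\Upsilon>0$, and let Assumption~\ref{a.init} hold. Then \eqref{pde} has a unique strong solution $(\rho_0,\rho_1)$, and for all $T>0$, $i\in I$ and $g\in C_c^\infty(\R)$,
\begin{equation}
\label{main}
\lim_{N\to\infty}\E_{\mu_N}\bigg[\sup_{t\in[0,T]}\Big|\langle\X_i^N(t),g\rangle-\int_\R\dd x\,\rho_i(x,t)g(x)\Big|\bigg]=0.
\end{equation}
In particular, for every $\delta>0$ the probability that the supremum exceeds $\delta$ tends to zero.
\end{theorem}

The last assertion, which follows from \eqref{main} by Markov's inequality, is the convergence stated in \cite{FGHNR}. From now on $T$ is fixed.

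\begin{definition}{\bf [Residual]}
A measurable path $Z=(Z_0(t),Z_1(t))_{t\in[0,T]}$ of pairs of signed Radon measures on $\R$ is \emph{tempered} if $\int_0^T\dd t\,\langle|Z_i(t)|,(1+x^2)^{-1}\rangle<\infty$ for $i\in I$. For such a path and a test function $g$, put
$$
Y_i(g,t)=\int_0^t\dd s\,\langle Z_i(s),g\rangle.
$$
The \emph{residual} $r_i(g,t)$ is defined by
\begin{equation}
\label{res}
\langle Z_i(t),g\rangle=\epsilon_iY_i(g'',t)+\Upsilon\big[Y_{1-i}(g,t)-Y_i(g,t)\big]+r_i(g,t),
\end{equation}
and its size is $R(g)=\sum_{i\in I}\sup_{t\le T}|r_i(g,t)|$.\hfill$\spadesuit$
\end{definition}

Thus $R$ vanishes precisely when $Z$ satisfies \eqref{weak} with zero initial data.

\begin{lemma}{\bf [Stability]}
\label{l.stab}
Let $Z$ be a tempered path, $g$ a test function and $h=g-g''$. Then
\begin{equation}
\label{stab}
\sup_{t\le T}|Y_i(g,t)|\le\tfrac12\,T\ee^{T}\int_\R\dd y\,\ee^{-|y|}R(h_y),\qquad i\in I.
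\end{equation}
\end{lemma}

\begin{proof}
If $f\in C^2(\R)$ and $f,f',f''$ grow at most polynomially, then integration by parts on the two half-lines gives
\begin{equation}
\label{green}
\int_\R\dd y\,\ee^{-|y|}\big[f(y)-f''(y)\big]=2f(0).
\end{equation}
For each $k$, the function $|g^{(k)}(x-y)|$ is at most a constant times $(1+y^2)/(1+x^2)$. As $Z$ is tempered, we may differentiate $y\mapsto Y_i(g_y,t)$ under the integral sign, and this function and each of its derivatives are $O(1+y^2)$, uniformly in $t\le T$. Applying \eqref{green} to it, we get
\begin{equation}
\label{recover}
2Y_i(g,t)=\int_\R\dd y\,\ee^{-|y|}v_i(y,t),\qquad v_i(y,t):=Y_i(h_y,t).
\end{equation}

For fixed $y$, the function $v_i(y,\cdot)$ is absolutely continuous and vanishes at $0$. Equation \eqref{res} for the test function $h_y$ says that, for almost every $t$,
$$
\partial_tv_i=\epsilon_i\,\partial_y^2v_i+\Upsilon(v_{1-i}-v_i)+r_i(h_y,t).
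$$
Let $\kappa>0$ and $\phi(v)=\sqrt{v^2+\kappa^2}$, so that $|\phi'|\le1$ and $0\le\phi''\le1/\kappa$. Multiply the equation by $\phi'(v_i)$ and sum over $i$. By convexity, $\phi'(v_i)\,\partial_y^2v_i\le\partial_y^2[\phi(v_i)]$, and the switching terms add up to $-\Upsilon[\phi'(v_0)-\phi'(v_1)](v_0-v_1)\le0$. Hence
\begin{equation}
\label{kato}
\partial_t\sum_{i\in I}\phi(v_i)\le\sum_{i\in I}\epsilon_i\,\partial_y^2[\phi(v_i)]+R(h_y).
\end{equation}

Put $H(t)=\sum_{i}\int_\R\dd y\,\ee^{-|y|}\phi(v_i(y,t))$. This function is bounded on $[0,T]$, and $H(0)=4\kappa$. For $f=\phi(v_i(\cdot,t))\ge0$, identity \eqref{green} gives $\int\ee^{-|y|}f''\le\int\ee^{-|y|}f$. Integrating \eqref{kato} over time and against $\ee^{-|y|}$, and using $0\le\epsilon_i\le1$, we therefore find
$$
H(t)\le4\kappa+T\int_\R\dd y\,\ee^{-|y|}R(h_y)+\int_0^t\dd s\,H(s).
$$
By \eqref{recover} we have $2|Y_i(g,t)|\le H(t)$. Now apply Gronwall's lemma and let $\kappa\downarrow0$.
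\end{proof}

Let $\rho$ be a strong solution. We apply Lemma~\ref{l.stab} to the error $Z_i^N(t)=\X_i^N(t)-\rho_i(t)$, and denote the associated quantities by $Y_i^N$, $r_i^N$ and $R^N$. We write $\E$ for $\E_{\mu_N}$.

\begin{lemma}{\bf [Consistency]}
\label{l.cons}
The path $Z^N$ is almost surely tempered, and for every test function $g$,
$$
\lim_{N\to\infty}\E[R^N(g)]=0,\qquad\sup_{N\in\N}\,\sup_{y\in\R}\,\E[R^N(g_y)]<\infty.
$$
\end{lemma}

\begin{proof}
We have $D(\delta_a,\eta)=\eta_a\le\eta_a^2$ and $D(\delta_a+\delta_b,\eta)\le\eta_a\eta_b$, the latter with equality if $a\ne b$. So Assumption~\ref{a.init}(ii) gives $\E[D(\xi,\eta(0))]\le C$ whenever $\xi$ has one or two particles. The dual process conserves particles, so by \eqref{dual} this bound persists in time:
\begin{equation}
\label{mom}
\E[\eta_a(t)]\le C,\qquad\E\big[\eta_a(t)(1+\sigma\eta_b(t))\big]\le2C,\qquad a\ne b,\ t\ge0.
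\end{equation}
The first inequality and the boundedness of $\rho$ show that $Z^N$ is almost surely tempered.

Let $\Delta_Ng(x)=N^2[g(x+\frac1N)-2g(x)+g(x-\frac1N)]$. By \eqref{drift} and summation by parts, the Dynkin martingale of $\langle\X_i^N(t),g\rangle$ is
$$
M(t)=\langle\X_i^N(t)-\X_i^N(0),g\rangle-\int_0^t\dd s\,\Big[\epsilon_i\langle\X_i^N(s),\Delta_Ng\rangle+\Upsilon\langle\X_{1-i}^N(s)-\X_i^N(s),g\rangle\Big].
$$
Subtracting \eqref{weak}, we obtain
\begin{equation}
\label{three}
r_i^N(g,t)=\langle Z_i^N(0),g\rangle+M(t)+\epsilon_i\int_0^t\dd s\,\langle\X_i^N(s),\Delta_Ng-g''\rangle.
\end{equation}
Let $\ell$ be the diameter of the support of $g$ plus $3$. At most $\ell N$ points of $\frac1N\Z$ lie within distance $\frac1N$ of this support. We bound the three terms in turn.

\medskip\noindent
\underline{Initial term.}
By Minkowski's inequality, its $L^2$-norm is at most $\ell\|g\|_\infty(\sqrt C+\|\bar\rho_i\|_\infty)$. It tends to zero in probability by Assumption~\ref{a.init}(i), and hence also in $L^1$.

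\medskip\noindent
\underline{Martingale.}
A jump within layer $i$ changes $\langle\X_i^N,g\rangle$ by at most $\|g'\|_\infty/N^2$, and a switch changes it by at most $\|g\|_\infty/N$. At most $2\ell N$ directed edges of each kind contribute. By \eqref{mom}, their mean rates in macroscopic time are at most $2CN^2$ and $2C\Upsilon$, respectively. Doob's inequality and \eqref{qv} give
$$
\E\Big[\sup_{t\le T}M(t)^2\Big]\le\frac{16\,C\ell T}{N}\,\big(\|g'\|_\infty^2+\Upsilon\|g\|_\infty^2\big).
$$

\medskip\noindent
\underline{Discretisation.}
Taylor's formula gives $\|\Delta_Ng-g''\|_\infty\le\|g^{(4)}\|_\infty/N^2$. By \eqref{mom}, the supremum over $t\le T$ of the absolute value of the last term in \eqref{three} has mean at most $C\ell T\|g^{(4)}\|_\infty/N^2$.

\medskip
All three terms thus tend to zero in the required sense, and none of the three bounds changes when $g$ is translated.
\end{proof}

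\begin{proof}[Proof of Theorem~\ref{t.main}]
Take expectations in \eqref{stab}. By Tonelli's theorem, Lemma~\ref{l.cons} and dominated convergence,
$$
\E\Big[\sup_{t\le T}|Y_i^N(g,t)|\Big]\le\tfrac12\,T\ee^T\int_\R\dd y\,\ee^{-|y|}\,\E[R^N(h_y)]\longrightarrow0,\qquad N\to\infty.
$$
(Joint measurability holds because $r_i^N(h_y,t)$ is continuous in $y$ and right-continuous in $t$.) This applies to every test function, in particular to both $g$ and $g''$. By \eqref{res},
$$
\sup_{t\le T}|\langle Z_i^N(t),g\rangle|\le\sup_{t\le T}|Y_i^N(g'',t)|+\Upsilon\sum_{j\in I}\sup_{t\le T}|Y_j^N(g,t)|+R^N(g).
$$
Each term on the right tends to zero in mean, which proves \eqref{main}. Existence and uniqueness of $\rho$ are shown in Proposition~\ref{p.pde}.
\end{proof}

\begin{remark}{\bf [Rate of convergence]}
Suppose in addition that the $\bar\rho_i$ are Lipschitz and that $\mu_N$ is a product measure with means $\bar\rho_i(x/N)$. Then $\langle Z_i^N(0),g_y\rangle$ has mean and variance $O(1/N)$, uniformly in $y$. The bounds above give $\sup_y\E[R^N(g_y)]=O(N^{-1/2})$ for every test function $g$. Hence the expectation in \eqref{main} is $O(N^{-1/2})$.\hfill$\spadesuit$
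\end{remark}


\subsection{Existence, uniqueness and representation of the solution}
\label{ss.repr}

The following facts are known (see \cite[Section 2.2]{FGHNR} and the references there). We include a proof so that Theorem~\ref{t.main} depends on no outside result about \eqref{pde}. Let $S_tf(x)=\E[f(x+\sqrt{2t}\,W)]$, with $W$ standard normal, be the heat semigroup. Under $\E_i$, let $j(t)$ be the Markov chain on $I$ that starts at $i$ and flips at rate $\Upsilon$, and put $\tau(t)=\int_0^t\dd s\,\epsilon_{j(s)}$.

\begin{proposition}{\bf [The macroscopic solution]}
\label{p.pde}
For $\epsilon\in[0,1]$ and bounded continuous $\bar\rho_0,\bar\rho_1$, the unique strong solution of \eqref{pde} is
$$
\rho_i(x,t)=\E_i\big[(S_{\tau(t)}\,\bar\rho_{j(t)})(x)\big].
$$
\end{proposition}

\begin{proof}
\underline{Uniqueness.}
By \eqref{weak}, the difference $Z$ of two strong solutions is a tempered path with $R\equiv0$. Lemma~\ref{l.stab} gives $Y_0\equiv Y_1\equiv0$, and then \eqref{res} gives $Z\equiv0$.

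\medskip\noindent
\underline{Existence.}
The stated functions are bounded and have the right initial values. They are continuous by dominated convergence, because almost surely no flip occurs at a given time. Conditioning on the first flip gives
$$
\rho_i(t)=\ee^{-\Upsilon t}S_{\epsilon_it}\,\bar\rho_i+\Upsilon\int_0^t\dd s\,\ee^{-\Upsilon(t-s)}S_{\epsilon_i(t-s)}\,\rho_{1-i}(s).
$$
Pairing this with a test function $g$, moving the semigroup onto $g$ and differentiating in $t$, we obtain \eqref{weak}.

It remains to check regularity. Given that $n$ flips occur in $[0,t]$, their times are distributed as $n$ independent uniform points. The conditional law $\nu_{i,n}$ of $\tau(t)/t$ therefore does not depend on $t$, and
$$
\rho_i(t)=\sum_{n\ge0}\ee^{-\Upsilon t}\frac{(\Upsilon t)^n}{n!}\int_{[0,1]}\nu_{i,n}(\dd\theta)\,S_{\theta t}\,\bar\rho_{(i+n)\bmod2}.
$$
For bounded continuous $f$ and $t>0$, differentiation of the Gaussian density yields
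$$
\partial_tS_{\theta t}f(x)=\frac1{2t}\,\E\big[(W^2-1)\,f(x+\sqrt{2\theta t}\,W)\big],
$$
where both sides vanish if $\theta=0$. The right-hand side is continuous in $(x,t)$ and bounded by $\|f\|_\infty/t$. The series may thus be differentiated term by term, and $\partial_t\rho_i$ is continuous for $t>0$. By \eqref{weak}, the second distributional derivative of $\epsilon_i\rho_i(\cdot,t)$ is the continuous function $\partial_t\rho_i-\Upsilon(\rho_{1-i}-\rho_i)$. On the real line it is then a classical derivative, so \eqref{pde} holds pointwise.
\end{proof}


\end{document}
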